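\documentclass[11pt,a4paper]{amsart}

\def\N{\mathbb{N}}
\def\C{\mathbb{C}}
\def\H{\mathbb{H}}
\def\Re{\mathop{\rm Re}}
\def\Im{\mathop{\rm Im}}
\def\ol{\overline}
\def\sm{\setminus}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\def\remark{\par\medskip\noindent{\sc Remark. }}

\title[Virtual Immediate Basins and the Schwarz Lemma]{Virtual Immediate Basins, Asymptotic Values and the Schwarz Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30D05, 37F10, 30C80}
\keywords{Newton map, virtual immediate basin, asymptotic value, Schwarz lemma}

\begin{document}

\begin{abstract}
Buff and R\"uckert proved that an entire function $f$ has the asymptotic
value $0$ if its Newton map has a virtual immediate basin that is either
parabolic, or hyperbolic with a sufficiently large constant. We give a short
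proof that needs only the Schwarz lemma. It uses no distortion theorem, treats
all types at once and gives an explicit constant.

The same estimate also yields their theorem in the opposite direction: a
logarithmic singularity over $0$ produces a virtual immediate basin.
\end{abstract}

\maketitle

\section{Introduction}
Let $f$ be a non-constant entire function and let
\[
    N(z)=z-\frac{f(z)}{f'(z)}
\]
be its {\em Newton map}. The finite fixed points of $N$ are the roots of $f$,
and they are all attracting. There can also be invariant domains, called
{\em virtual immediate basins} by Mayer and Schleicher \cite{MS}, in which
Newton's method runs off to $\infty$. Douady asked whether $f$ must then tend
to $0$ along some path to $\infty$.

Buff and R\"uckert \cite[Theorem 6.1]{BR} answered this affirmatively for
parabolic basins, and for hyperbolic basins whose constant $h$ is at least
some universal number $H$. An example of Bergweiler, Drasin and Langley
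\cite{BDL} shows that some restriction is necessary. Buff and R\"uckert also
proved that every logarithmic singularity over $0$ gives rise to a parabolic
virtual immediate basin \cite[Theorem 4.1]{BR}. Later, Bergweiler
\cite{Bergweiler} constructed a function without roots whose Newton map has no
virtual immediate basin, and Bara\'nski, Fagella, Jarque and Karpi\'nska
\cite{BFJK1} showed that every invariant Baker domain of a Newton map is a
virtual immediate basin.

In this paper, we give simpler proofs of both theorems of Buff and R\"uckert.
The only earlier proofs we know of are the original ones, and we take from
them the choice of coordinates: in each case there is a univalent map $\psi$
for which $N(\psi(w))$ equals either $\psi(w+1)$ or $\psi(w)+\psi'(w)$. In
\cite{BR}, Koebe's distortion theorem is then used to show that $\psi$ is
nearly affine. This is followed by an error estimate for $\log (f\circ\psi)$
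in one case and by Rouch\'e's theorem in the other.

Both theorems need less than this. What matters is that the quotient
\[
    q(t)=\frac{t\,\psi'(w)}{\psi(w+t)-\psi(w)}
\]
of a tangent by a chord has real part bounded below by a positive constant.
This has a direct proof in a few lines: injectivity and the Schwarz lemma
bound the maximum $M$ of $|\log q|$ in terms of itself, by $3M\leq M+\log 7$.
In the first theorem, $\Re q(1)$ is exactly the rate at which $\log|f|$
decreases along an invariant curve. In the second, the Newton step is a
solution of $q(t)=t$. Thus the distortion theorem disappears, and with it the
area theorem and Bieberbach's inequality on which it rests. No small parameter
has to be chosen, and the constants left unspecified in \cite{BR} become
explicit; for instance, $H=8$ will do.

\medskip
Sections \ref{Sec_Basins} and \ref{Sec_Values} fix the terminology, and
Section \ref{Sec_Chords} contains the estimate for $q$. Logarithmic
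singularities are treated in Section \ref{Sec_Log}. There we also verify the
maximality and the type of the basin, which are not spelled out in \cite{BR};
only this verification uses the theorems of Cowen and Montel. The theorem on
Douady's question is proved in Section \ref{Sec_Path}, independently of
Section \ref{Sec_Log}.

\section{Virtual Immediate Basins}
\label{Sec_Basins}
The notions in this section and the next are those of \cite{BR}. We write
$B_r(z)$ for the open disk with center $z$ and radius $r$, and we take
closures in $\C$.

\begin{definition}[Absorbing Set]
Let $g$ be a holomorphic self-map of a domain $V\subset\C$. A simply connected
domain $A\subset V$ with $g(A)\subset A$ is {\em weakly absorbing} if every
compact subset of $V$ is mapped into $A$ by some iterate of $g$. It is
{\em absorbing} if, moreover, $g(\ol A)\subset A$.
\end{definition}

\begin{definition}[Virtual Immediate Basin]
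Call a domain $V\subset\C$ {\em admissible} if $N(V)\subset V$, all orbits in
$V$ tend to $\infty$, and $V$ has an absorbing set. A {\em virtual immediate
basin} is a maximal admissible domain.
\end{definition}

\begin{definition}[Conjugacies and Types]
A {\em conformal conjugacy} on an admissible domain $V$ is a holomorphic map
$\phi:V\to\Omega$ with
\[
    \phi\circ N=\phi+1
\]
that is univalent on some weakly absorbing set $A\subset V$ whose image
$\phi(A)$ is weakly absorbing for $w\mapsto w+1$ on $\Omega$. Here $\Omega$ is
the plane, an upper or lower half-plane, or a strip $S_h=\{|\Im w|<h\}$.
Accordingly, $V$ is called {\em parabolic of type I}, {\em parabolic of type
II}, or {\em hyperbolic with constant $h$}.
\end{definition}

\begin{theorem}[Existence of Conjugacies]
\label{Thm_Cowen}
{\em \cite[Theorem 3.2]{Cowen}.} Every admissible domain has a conformal
conjugacy. \qed
\end{theorem}

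\remark Cowen works with self-maps of the disk. One applies his theorem to an
absorbing set by way of a Riemann map, and extends $\phi$ by the formula
$\phi=\phi\circ N^{\circ n}-n$; see also \cite{Koenig}. If the absorbing set
is all of $\C$, then $N$ is entire and has no periodic points. By a standard
corollary of Picard's theorem it is then a translation, and a linear $\phi$
works.

\section{Asymptotic Values}
\label{Sec_Values}
We only need to consider the value $0$.

\begin{definition}[Asymptotic Path]
If $\Gamma:[0,\infty)\to\C$ is a path with $\Gamma(x)\to\infty$ and
$f(\Gamma(x))\to0$ as $x\to\infty$, then $0$ is an {\em asymptotic value} of
$f$ with {\em asymptotic path} $\Gamma$.
\end{definition}

\begin{definition}[Logarithmic Singularity]
A {\em singularity} $U$ over $0$ is a choice of components $U_r$ of
$f^{-1}(B_r(0))$, for $r>0$, that increase with $r$ and have empty
intersection. It is {\em logarithmic} if $f:U_r\to B_r(0)\sm\{0\}$ is a
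universal covering whenever $r$ is small.
\end{definition}

\section{A Comparison of Tangents and Chords}
\label{Sec_Chords}
Both theorems rest on the following estimate.

\begin{lemma}[Tangents and Chords]
\label{Lem_Chords}
Let $\psi:B_{7\rho}(w)\to\C$ be univalent. Then
\begin{equation}
\label{Eqn_Chords}
    \Re\frac{t\,\psi'(w)}{\psi(w+t)-\psi(w)}>\frac16
    \qquad\text{for }0<|t|\leq\rho\;,
\end{equation}
and $\psi(B_\rho(w))$ contains the closed disk of radius $\rho|\psi'(w)|/3$
around $\psi(w)$.
\end{lemma}

\begin{proof}
After affine changes of coordinates, $w=\psi(0)=0$ and $\rho=\psi'(0)=1$.
Write $t/\psi(t)=e^{L(t)}$ with $L$ holomorphic on $B_7(0)$ and $L(0)=0$, and
let $M=\max_{|t|\leq1}|L(t)|$.

On the unit circle $|\psi|\geq e^{-M}$, so $\psi(B_1(0))$ contains
$B_{e^{-M}}(0)$. Since $\psi$ is injective, it follows that
$|\psi(t)|\geq e^{-M}$ for $1\leq|t|<7$. Hence
\[
    \Re L<a:=M+\log7\qquad\text{on } B_7(0)\;,
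\]
or equivalently $|L|<|2a-L|$. The Schwarz lemma for $L/(2a-L)$ gives
$7|L(t)|\leq 2a+|L(t)|$ when $|t|\leq1$. Thus $3M\leq M+\log7$, and $M<1$
because $7<e^2$. The two claims follow, since $e^{-1}\cos1>1/6$ and
$e^{-1}>1/3$.
\end{proof}

\remark The statement is a weak form of classical estimates of Koebe and
Grunsky \cite{Duren}; only the brevity of the proof matters here. Passing to
$L/(2a-L)$ is the usual way to prove the Borel--Carath\'eodory inequality. For
a different route to non-sharp Koebe estimates, see \cite[Section 5]{MT}.

\section{From a Logarithmic Singularity to a Virtual Immediate Basin}
\label{Sec_Log}
The following is \cite[Theorem 4.1]{BR}, with an explicit radius.

\begin{theorem}[The Basin of a Logarithmic Singularity]
\label{Thm_Log}
Let $U$ be a logarithmic singularity of the entire function $f$ over $0$.
Choose $r$ such that $f:U_r\to B_r(0)\sm\{0\}$ is a universal covering, and
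put $r_0=e^{-21}r$. Then $N$ has a virtual immediate basin that is parabolic
of type I and has $U_{r_0}$ as an absorbing set.
\end{theorem}

\begin{proof}
Write $\H_s=\{\Re w>s\}$. By uniqueness of universal coverings, there is a
biholomorphic map $\psi:\H_0\to U_r$ with $f(\psi(w))=re^{-w}$.
Differentiation gives $N\circ\psi=\psi+\psi'$.

Let $\Re w\geq21$. By Lemma \ref{Lem_Chords} with $\rho=3$, we have
$\psi(w)+\psi'(w)=\psi(w+t)$ for some $t$ with $0<|t|<3$. For this $t$, the
quotient in (\ref{Eqn_Chords}) is $t$ itself. So
\begin{equation}
\label{Eqn_Step}
    N(\psi(w))=\psi(w+t)\qquad\text{with}\quad |t|<3,\quad\Re t>1/6\;.
\end{equation}

The set $A:=\psi(\H_{21})=U_r\cap\{|f|<r_0\}$ is a simply connected domain,
and hence equals $U_{r_0}$. Its closure is a connected set on which
$|f|\leq r_0<r$, so it lies in $U_r$, and therefore in $\psi(\ol{\H_{21}})$.
By (\ref{Eqn_Step}), $N(\ol A)\subset A$ and $f\to0$ along every orbit in $A$.
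These orbits tend to $\infty$, since $f$ has no root in $\ol A$. Let $V$ be
the component containing $A$ of the increasing union of open sets
$\bigcup_n(N^{\circ n})^{-1}(A)$. Then $V$ is admissible with absorbing
set $A$.

\medskip
It remains to check that $V$ is maximal and of type I. Let $W\supset V$ be
admissible, and let $\phi:W\to\Omega$ be a conformal conjugacy (Theorem
\ref{Thm_Cowen}). We claim that
\begin{equation}
\label{Eqn_Plane}
    \bigcup_{n\geq0}\bigl(\phi(A)-n\bigr)=\C\;.
\end{equation}
Suppose that the union misses a point $b$, and let $(\psi(w_n))_{n\geq0}$ be
an orbit in $A$. By (\ref{Eqn_Step}), the functions
$g_n(\zeta)=\phi(\psi(w_n+n\zeta/6))-n$ are defined on the unit disk. They
omit $b$ and $b+1$, so they form a normal family by Montel's theorem. But
$g_n(0)=\phi(\psi(w_0))$ does not depend on $n$, while $g_n(\zeta_n)=g_n(0)+1$
at the points $\zeta_n=6(w_{n+1}-w_n)/n\to0$. This contradicts equicontinuity
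and proves (\ref{Eqn_Plane}).

Since $\Omega-1=\Omega$, we get $\Omega=\C$. Moreover, for $z\in W$, equation
(\ref{Eqn_Plane}) provides $n\geq 0$ and $z'\in A$ with
$\phi(N^{\circ n}(z))=\phi(z')$. The orbits of $N^{\circ n}(z)$ and $z'$
eventually lie in a set on which $\phi$ is injective, so they merge. Thus
every orbit in $W$ enters $A$, and $W=V$ because $W$ is connected.
\end{proof}

\remark The proof of (\ref{Eqn_Plane}) adapts the familiar principle that
type I is detected by steps that are small compared with the distance to the
boundary; see \cite{Koenig,BFJK2}.

\section{From a Virtual Immediate Basin to an Asymptotic Value}
\label{Sec_Path}
We now prove \cite[Theorem 6.1]{BR}, with any number larger than $7$ in the
role of $H$.

\begin{theorem}[The Asymptotic Path in a Basin]
\label{Thm_Path}
Let $V$ be a virtual immediate basin for the Newton map of an entire function
$f$. Suppose that $V$ is parabolic of type I or II, or hyperbolic with
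constant $h>7$. Then $f$ has the asymptotic value $0$, with an asymptotic path
in $V$.
\end{theorem}

\begin{proof}
The roots of $f$ attract all nearby points, so none of them lies in $\ol V$.

Let $\phi:V\to\Omega$ be the conjugacy, $A$ its weakly absorbing set, and
$\psi:\phi(A)\to A$ the inverse of $\phi|_A$. In each case, $\Omega$ contains
a closed square $Q$ with horizontal and vertical sides of length $14$. As
$\phi(A)$ is weakly absorbing, it contains the half-strip
$\bigcup_{n\geq k}(Q+n)$ for some $k$. Let $w_0$ be the center of $Q+k$, and
define a path in $V$ by
\[
    \Gamma(x)=\psi(w_0+x),\qquad x\geq0\;.
\]
For $w=w_0+x$, the map $\psi$ is univalent on $B_7(w)$, and
$N(\psi(w))=\psi(w+1)$. Since $f'(z)/f(z)=-1/(N(z)-z)$, Lemma
\ref{Lem_Chords} with $t=\rho=1$ gives
\[
    \frac{d}{dx}\log|f(\Gamma(x))|
    =-\Re\frac{\psi'(w)}{\psi(w+1)-\psi(w)}<-\frac16\;.
\]
Hence $f(\Gamma(x))\to0$. A finite accumulation point of $\Gamma(x)$ as
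$x\to\infty$ would be a root of $f$ in $\ol V$, so $\Gamma(x)\to\infty$.
\end{proof}

\remark If $Q$ is taken slightly larger, then $w_0$ may be any point of an
open half-strip. The image of this half-strip under $\psi$ is an invariant
open set in which $f$ tends to $0$ along every orbit. This recovers the
concluding remark of \cite{BR}.

\remark At the price of quoting a sharp estimate in place of Lemma
\ref{Lem_Chords}, the same proof works for all $h>1$. A theorem of Grunsky
(see \cite{Duren}) states that a univalent function $g$ on the unit disk with
$g(0)=0$ and $g'(0)=1$ satisfies
\[
    \left|\log\frac{g(s)}{s}+\log(1-s^2)\right|\leq\log\frac{1+s}{1-s}
    \qquad\text{for }0<s<1\;.
\]
For $0<\lambda<1$, the function
$\chi(\zeta)=\frac{2h}{\pi}\log\frac{1+\lambda\zeta}{1-\lambda\zeta}$ maps the
unit disk univalently onto a relatively compact subset of $S_h$. If $h>1$ and
$\lambda$ is close to $1$, then $\chi(s)=1$ for some $s\in(0,1)$ with
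$\log\frac{1+s}{1-s}<\frac\pi2$. For all large real $w$, Grunsky's theorem
applies to
\[
    g(\zeta)=\frac{\psi(w+\chi(\zeta))-\psi(w)}{\chi'(0)\,\psi'(w)}\;.
\]
It confines $\psi'(w)/(\psi(w+1)-\psi(w))=1/(\chi'(0)g(s))$ to a compact
subset of the right half-plane that does not depend on $w$, which is all that
the proof requires.

\end{document}
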